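# Flag Hardy spaces on homogeneous groups: maximal functions, square functions and singular integrals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han and Lu proved that flag singular integrals on $\mathbb R^n\times\mathbb R^m$ are bounded on Hardy spaces $H^p_F$, $0<p\le1$, defined by a square function. We prove this for flags of any length on any homogeneous group. In the same generality, and for all $0<p\le 1$, we show that $H^p_F$ is also the space defined by any radial maximal function. For $p=1$ we characterize it by finitely many flag singular integrals. The main tool is a lifting to a multi-parameter martingale, which replaces harmonic functions and requires no commutativity.

**Table of Contents**

1. Introduction and statement of results
2. Rectangles, bump functions and almost orthogonality estimates
3. Reproducing formula and Plancherel–Pólya-type inequalities: Proof of Theorem 1.3
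4. Lifting to a martingale: Proof of Theorem 1.4
5. Boundedness of flag singular integrals: Proofs of Theorem 1.6 and Corollary 1.7
6. Singular integrals which characterize $H^1_F$: Proof of Theorem 1.8

References

## 1. Introduction and statement of results

Flag kernels arose in the work of Müller, Ricci and Stein [MRS] on the Heisenberg group and were studied systematically in [NRS]. Nagel, Ricci, Stein and Wainger [NRSW] proved that, for flags of any length on any homogeneous group, they form an algebra of operators bounded on $L^p$, $1<p<\infty$. See also [Gl].

The theory for $p\le1$ is less general. Han and Lu [HL] defined $H^p_F(\mathbb R^n\times\mathbb R^m)$ by a square function. They proved that flag singular integrals are bounded on it, and from it to $L^p$ (Theorem 1.10 and Corollary 1.12 there). Han, Lu and Sawyer [HLS] did the same on the Heisenberg group. Other developments include [HLW], [HNR], [LHZ] and [WW].

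Characterizations of $H^1_F$ by maximal functions and Riesz transforms were obtained for two-step flags by Han, Lee, Li and Wick [HLLW] on $\mathbb R^n\times\mathbb R^m$, with a remark on the extension to $p<1$. Chen, Cowling, Lee, Li and Ottazzi [CCLLO] obtained them on the Heisenberg group and named general homogeneous groups as a next step. Related results concern products of two stratified groups [CFLY] and certain abelian structures [LLWW], [FGWW]. These maximal function theorems rest on commuting Poisson semigroups, which a general flag does not provide. It is noted in [CFLY] that no version of Merryfield's lemma [Me] was known on homogeneous groups.

This leaves three questions for an arbitrary flag on an arbitrary homogeneous group.

**Question 1:** Are flag singular integrals bounded on a Hardy space for every $0<p\le1$?

**Question 2:** Do the square function and the maximal function define the same space?

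**Question 3:** Do the singular integrals determine this space, and do finitely many suffice when $p=1$?

We answer all three affirmatively.

Let $G$ be a homogeneous group, identified with its Lie algebra $\mathfrak g$ by the exponential map. Its dilations $x\mapsto t\cdot x$ have exponents in $[1,D]$, with sum $Q$. We write $f*\sigma(x)=\int f(xy^{-1})\,d\sigma(y)$. The Dirac mass at the identity is $\delta$, and $\sigma_j$ is the image of a distribution $\sigma$ under $x\mapsto 2^j\cdot x$.

Fix nonzero dilation-invariant ideals $\mathfrak h_1,\dots,\mathfrak h_n$ with sum $\mathfrak g$, and let $H_k$ be the corresponding subgroups. Functions on $H_k$ are regarded as measures on $G$. We speak of a *flag* when $\mathfrak g=\mathfrak h_1\supset\dots\supset\mathfrak h_n$. The flags of [NRSW] are of this kind. Our Hardy space theory uses nesting only in Theorem 1.8, so the rest also covers products of any number of homogeneous groups.

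For $J,L\in\mathbb Z^n$ put $|J|=\max_k|j_k|$ and $\mathbf 1=(1,\dots,1)$. The symbols $J\vee L$, $J^+$ and $J\le L$ are understood coordinatewise. Choose a basis $\mathcal E_k$ of $\mathfrak h_k$ consisting of eigenvectors of the dilations, and set $\mathcal E(J)=\bigcup_k2^{j_k}\cdot\mathcal E_k$.

Let $\|\cdot\|_J$ be the norm on $\mathfrak g$ whose unit ball is the convex hull of $\pm\mathcal E(J)$. Let $\rho_J$ be the distance to the identity in the associated left-invariant length metric. The *rectangles* are $R_J=\{\rho_J\le1\}$. A basis of $\mathfrak g$ chosen from $\mathcal E(J)$ with largest absolute determinant defines the *$J$-coordinates*.

**Definition 1.1:** For a family of functions we write $\Phi\in c\mathcal B_J$ if, in $J$-coordinates, the densities of the measures $c^{-1}\Phi\,dx$ stay in a bounded subset of the Schwartz space. The bounds must be independent of $J$ and of any other varying parameter. An *approximate identity* is a family $\varphi_J\in\mathcal B_J$, $J\in\mathbb Z^n$, with $\int\varphi_J=1$.

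An example is $\varphi^1_{j_1}*\dots*\varphi^n_{j_n}$, where $\varphi^k\in\mathcal S(H_k)$ has integral $1$. Throughout, $0<p\le1$, and constants depend on such families only through their bounds.

**Definition 1.2:** Let $\varphi$ be an approximate identity and $M_\varphi f=\sup_J|f*\varphi_J|$. Then $H^p_F$ is the space of $f\in\mathcal S'(G)$ with $\|f\|_{H^p_F}=\|M_\varphi f\|_p<\infty$.

**Theorem 1.3:** *Up to equivalence, $\|f\|_{H^p_F}$ does not depend on $\varphi$. For every family $\Phi\in\mathcal B_J$,*
$$\Big\|\sup_{J,\Phi}\ \sup_{y\in R_J}|f*\Phi(\cdot\,y)|\Big\|_p\lesssim\|f\|_{H^p_F}.$$

Let $\mathcal S_0$ denote the Schwartz functions with all moments zero. Choose $\eta^k,\tilde\eta^k\in\mathcal S_0(H_k)$ with $\sum_j\eta^k_j*\tilde\eta^k_j=\delta$. Such pairs exist on every homogeneous group [HRRV]. Put
$$\eta_J=\eta^1_{j_1}*\dots*\eta^n_{j_n},\qquad \tilde\eta_J=\tilde\eta^n_{j_n}*\dots*\tilde\eta^1_{j_1},\qquad g_F(f)=\Big(\sum_J|f*\eta_J|^2\Big)^{1/2}.$$
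We say that $f\in\mathcal S'$ *decays* if, for some $0<q<\infty$, every family $\Phi\in\mathcal B_J$ satisfies $\|f*\Phi\|_\infty\lesssim|R_J|^{-1/q}$. Every $f\in L^2$ decays.

**Theorem 1.4:** *A distribution $f$ belongs to $H^p_F$ if and only if it decays and $g_F(f)\in L^p$. In that case*
$$\|f\|_{H^p_F}\approx\|g_F(f)\|_p.$$
*Moreover, $L^2\cap H^p_F$ is dense in $H^p_F$.*

For the flag $\mathbb R^{n+m}\supset\{0\}\times\mathbb R^m$, $g_F$ is the square function of [HL]. So in that case our space and theirs are completions of the same subspace of $L^2$.

**Definition 1.5:** A family $\theta_L\in\mathcal B_L$ is *cancellative* if, for every family $\Phi\in\mathcal B_J$,
$$\|\Phi*\theta_L\|_1+\|\theta_L*\Phi\|_1\lesssim2^{-|(J-L)^+|}.$$
A *singular integral* is an operator $Tf=\sum_Lf*K_L$ with $(K_L)$ cancellative.

The series converges in $L^2$ for $f\in L^2$, by the Cotlar–Stein lemma.

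For a flag, write $\mathfrak h_k=\mathfrak v_k\oplus\dots\oplus\mathfrak v_n$ with dilation-invariant $\mathfrak v_k$. By [NRS, Theorem 2.3.9], the *flag kernels* are the distributions $K$ whose Euclidean Fourier transform is a bounded function, smooth for $\xi_n\ne0$, with
$$|\partial^\alpha\widehat K(\xi)|\le C_\alpha\prod_k(|\xi_k|+\dots+|\xi_n|)^{-[\alpha_k]}.\tag{1.1}$$
Here $|\cdot|$ denotes homogeneous norms and $[\alpha_k]$ is the homogeneous degree.

**Theorem 1.6:** *Every singular integral is bounded on $H^p_F$, and extends from $L^2\cap H^p_F$ to a bounded operator from $H^p_F$ to $L^p$. This applies to $f\mapsto f*K$ for every flag kernel $K$.*

No larger space has this property.

**Corollary 1.7:** *If $f$ decays, then $\|f\|_{H^p_F}\approx\sup\|f*K^1*\dots*K^n\|_p$. The supremum is over all finite sums $K^k=\sum_j\pm\eta^k_j$.*

A *Calderón–Zygmund kernel* on $H_k$ is a sum $\sum_j(\psi^j)_j$, where the $\psi^j$ have mean zero and are bounded in $\mathcal S(H_k)$. The kernel $\delta$ is one. In the setting of [NRSW], convolutions of such kernels are flag kernels.

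**Theorem 1.8:** *For every flag there are finite sets $\mathcal K_k\ni\delta$ of Calderón–Zygmund kernels on $H_k$ such that, for all $f\in L^2(G)$,*
$$\|f\|_{H^1_F}\approx\sum_{K^k\in\mathcal K_k}\|f*K^n*\dots*K^1\|_1 .$$
*One may take any such sets $\mathcal K_k$ that characterize the one-parameter spaces $H^1(H_k)$ in the sense of (6.2) below.*

The central step is in Section 4. We run one random walk on each $H_k$ and interlace their steps in order of size. This gives commuting conditional expectations even though convolutions on the subgroups do not commute. Probabilistic methods in product Hardy spaces go back to Gundy and Stein [GS] and Brossard [Br]. Other borrowed ideas are credited where they occur. We do not treat duality or atoms, and Theorem 1.8 is proved only for $p=1$.

## 2. Rectangles, bump functions and almost orthogonality estimates

By Cramer's rule, the vectors of $\mathcal E(J)$ have $J$-coordinates of modulus at most $1$, a device from [NSW]. So $\|\cdot\|_J$ is uniformly equivalent to the Euclidean norm of these coordinates.

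If $e\in\mathcal E_k$, $e'\in\mathcal E_{k'}$ and $j_k\le j_{k'}$, then
$$[2^{j_k}\cdot e,\,2^{j_{k'}}\cdot e']=c\,2^{j_{k'}}\cdot[e,e'],\qquad 0<c\le1,\quad [e,e']\in\mathfrak h_{k'}.$$
Hence $\|[X,Y]\|_J\lesssim\|X\|_J\|Y\|_J$. By the Campbell–Hausdorff formula, the group law in $J$-coordinates is polynomial with uniformly bounded coefficients. It is also triangular: $(xy)_l-x_l-y_l$ involves only coordinates of smaller exponent. It follows that
$$\rho_J(x)\le\|x\|_J\lesssim(1+\rho_J(x))^{C}.$$

The function $\rho_J$ is symmetric, subadditive and nonincreasing in $J$. From the definitions, for $m\ge0$,
$$\rho_J\le2^{D|J-L|}\rho_L,\qquad\rho_{J+m\mathbf 1}\le2^{-m}\rho_J,\qquad|R_{J+\mathbf 1}|=2^Q|R_J|,\tag{2.1}$$
$$\|Z\|_V\le2^{j-v_k}\quad\text{if } Z\in2^j\cdot\mathcal E_k\text{ and } j\le v_k.\tag{2.2}$$
A convex body containing a fixed ball has volume at least a constant times its diameter. Therefore
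$$|R_V|\ge c_J2^{|V|}\qquad(V\ge J).\tag{2.3}$$

Let $\mathcal Mf(x)=\sup_J|R_J|^{-1}\int_{R_J}|f(xy)|\,dy$. By (2.1),
$$|R_J|^{-1}\int|f(xy)|(1+\rho_J(y))^{-Q-1}dy\lesssim\mathcal Mf(x).\tag{2.4}$$

**Lemma 2.1:** *$\mathcal M$ is bounded on $L^a(\ell^b)$ for $1<a<\infty$ and $1<b\le\infty$.*

**Proof:** Put $y_k=\sum_{e\in\mathcal E_k}t_{k,e}\,2^{j_k}\cdot e\in H_k$. Fix in $[-1,1]$ those $t_{k,e}$ that do not belong to the basis defining the $J$-coordinates. The remaining parameters are mapped to the $J$-coordinates of $y_1\cdots y_n$ by a triangular polynomial map with Jacobian $1$. This map and its inverse have bounded coefficients, so a fixed cube of parameters covers $R_J$.

Integrating also in the fixed parameters gives $\mathcal M\lesssim M_1\cdots M_n$, where $M_k$ is the Hardy–Littlewood operator on the cosets $xH_k$. Apply the Fefferman–Stein vector-valued inequality on each coset. **Q.E.D.**

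A family of measures has *bounded $V$-moments* if $\int(1+\|x\|_V)^s\,d|\sigma|\le C_s$ for every $s$. We write $\partial_Z$ for the constant-coefficient derivative along $Z\in\mathfrak g$.

**Lemma 2.2:** *Let $\sigma^1,\dots,\sigma^q$ have bounded $V$-moments. Assign to each $k$ an index $a(k)$. Suppose that, for each $a$, all iterated derivatives of $\sigma^a$ along vectors of $\bigcup_{a(k)=a}2^{v_k}\cdot\mathcal E_k$ are measures with bounded $V$-moments. Then $\sigma^1*\dots*\sigma^q\in\mathcal B_V$.*

*If derivatives $\partial_{Z_1},\dots,\partial_{Z_s}$ are applied to the factors, in any distribution, the product lies in $\|Z_1\|_V\cdots\|Z_s\|_V\,\mathcal B_V$.*

**Proof:** Work in $V$-coordinates and let $\Pi(u^1,\dots,u^q)=u^1\cdots u^q$. Each basis vector $e_l$ lies in some $2^{v_k}\cdot\mathcal E_k$. Let $D_l$ be the derivative along $e_l$ in the variable $u^{a(k)}$. Then $D_l\Pi$ equals $e_l$ plus terms of larger exponent. Inverting this triangular system gives, for test functions $\chi$,
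$$(\partial_l\chi)\circ\Pi=\sum_ip_{li}\,D_i(\chi\circ\Pi),\tag{2.5}$$
where the $p_{li}$ are polynomials with bounded coefficients.

Pair $x^\alpha\partial^\beta$ of the product with $\chi$. By the chain rule we get integrals of terms $p\cdot(\partial^\gamma\chi)\circ\Pi$ against $\sigma^1\otimes\dots\otimes\sigma^q$, where the polynomials $p$ have coefficients $O(\prod\|Z_i\|_V)$. Use (2.5) repeatedly and integrate by parts in the $D_i$. The result is $O(\prod\|Z_i\|_V\,\|\chi\|_\infty)$. Sobolev's inequality completes the proof. **Q.E.D.**

Derivatives arise in two ways. First,
$$\delta-\delta_Y=\partial_Y\int_0^1\delta_{tY}\,dt,\tag{2.6}$$
where $\delta_Y$ is the point mass at $Y$. So a measure of mass zero with bounded moments is a sum of first derivatives of measures with bounded moments. Second, by the Fourier transform, a function in $\mathcal S_0(H_k)$ is a sum of derivatives of any prescribed order of Schwartz functions on $H_k$.

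For each $k$, choose as $a(k)$ a factor whose $k$-th scale is largest. Lemma 2.2 and (2.2) then give the following.

**Corollary 2.3:** *Let $\Phi\in\mathcal B_L$ and let $A$ be arbitrary.*

(i) *$\mathcal B_J*\mathcal B_L\subset\mathcal B_{J\vee L}$.*

(ii) *Convolutions, in any order, of $(\psi^1)_{l_1},\dots,(\psi^n)_{l_n}$ form a cancellative family, if the $\psi^k$ have mean zero and are bounded in $\mathcal S(H_k)$.*

(iii) *$\tilde\eta_M*\Phi\in2^{-A|V-M|}\mathcal B_V$, where $V=M\vee L$.*

(iv) *$\tilde\eta_M*\Phi*\eta_J\in2^{-A(|V-M|+|V-J|)}\mathcal B_V$, where $V=M\vee L\vee J$. Likewise $\tilde\eta_M*\eta_J\in2^{-A|M-J|}\mathcal B_{M\vee J}$.*

**Lemma 2.4:** *Let $\varphi$ be an approximate identity and $\Phi\in\mathcal B_J$. Then*
$$\Phi=\sum_{m\ge1}\varphi_{J-m\mathbf 1}*\Psi_{m-1},\qquad \Psi_m\in2^{-Am}\mathcal B_J\ \text{ for every }A.$$

**Proof:** Set $\Psi_0=\Phi$ and $\Psi_m=(\delta-\varphi_{J-m\mathbf 1})*\Psi_{m-1}$. The class $\mathcal B_J$ is described by the norms
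$$\|\Psi\|_{(s)}=\sum_{|\alpha|\le s}\int(1+\rho_J)^s|X^\alpha\Psi|,$$
where the $X^\alpha$ are monomials in the left-invariant fields of the $J$-basis. These fields commute with left convolution, and $\rho_J$ is subadditive. So (2.1) gives
$$\|\Psi_m\|_{(s)}\le(B+C_s2^{-m})\|\Psi_{m-1}\|_{(s)},\qquad B=1+\sup_L\|\varphi_L\|_1.$$
Since $B$ does not depend on $s$, we get $\Psi_m\in B^m\mathcal B_J$.

For an integer $A$ and $m\ge A$, write $\Psi_m$ as $A$ factors $\delta-\varphi$ convolved with $\Psi_{m-A}$. By (2.6) and Lemma 2.2, $\Psi_m\in B^m2^{-Am}\mathcal B_J$. As $A$ is arbitrary, the stated decay follows, and the series telescopes. **Q.E.D.**

## 3. Reproducing formula and Plancherel–Pólya-type inequalities: Proof of Theorem 1.3

Fix $r=p/2$ and $\lambda=(D+2)(Q+1)/r$. Define the Peetre maximal function
$$v^{[J]}(x)=\sup_y|v(xy)|(1+\rho_J(y))^{-\lambda}.$$
If $V\ge M\vee L$, then (2.1) and subadditivity give
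$$(v*\Theta)^{[L]}\le2^{D\lambda|V-M|}\,v^{[M]}\int(1+\rho_V)^\lambda|\Theta|.\tag{3.1}$$
The next lemma follows the method of [ST] and [Ry].

**Lemma 3.1:** *Let $u_J$ be continuous functions with $|u_J(x)|\le C2^{B|J|}(1+\rho_0(x))^B$ for some $B,C$. Suppose $u_J=\sum_Lu_L*\Theta_{J,L}$, where for every $A$*
$$|\Theta_{J,L}(y)|\le C_A2^{-A|J-L|}|R_L|^{-1}(1+\rho_J(y))^{-A}.$$
*Then, with a constant independent of $B$ and $C$,*
$$(u_J^{[J]})^r\lesssim\sum_L2^{-|J-L|}\mathcal M(|u_L|^r).$$

**Proof:** Let $d$ be the chain metric on $\mathbb Z^n\times G$ in which a move from $(J,x)$ to $(L,x)$ costs $|J-L|$, and a move to $(J,xy)$ costs $\log_2(1+\rho_J(y))$. Following a chain and using (2.1), we find for $\xi=(J,x)$ and $\xi'=(L,xy)$ that
$$\frac{|J-L|+\log_2(1+\rho_L(y))}{D+2}\le d(\xi,\xi')\le|J-L|+\log_2(1+\rho_J(y)).\tag{3.2}$$
Give the level $L$ the measure $|R_L|^{-1}dx$, regard $u$ as a function of $\xi$, and put
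$$U_a(\xi)=\sup_{\xi'}2^{-ad(\xi,\xi')}|u(\xi')|,\qquad W_a(\xi)=\int2^{-ar\,d(\xi,\xi')}|u(\xi')|^r\,d\xi'.$$
The hypothesis gives $|u|\le C_aU_a^{1-r}W_a$. Between two points, $U_a$ and $W_a^{1/r}$ change by a factor at most $2^{ad}$. Hence $U_a\le C_aU_a^{1-r}W_a$, and so $U_a^r\le C_aW_a$ wherever $U_a$ is finite.

For some large $a\ge\lambda$, the growth condition makes $U_a$ finite. Then $|u|^r\le C_aW_a\le C_aW_\lambda$, so $U_\lambda$ is finite wherever $W_\lambda$ is. Therefore $U_\lambda^r\le C_\lambda W_\lambda$ everywhere. Finish with (3.2) and (2.4). **Q.E.D.**

**Proof of Theorem 1.3:** Let $u_J=f*\varphi_J$ and $Nf=\sup_Ju_J^{[J]}$. Lemma 2.4 with $\Phi=\varphi_J$ verifies the hypothesis of Lemma 3.1. Hence $(Nf)^r\lesssim\mathcal M((M_\varphi f)^r)$. Lemma 2.1, Lemma 2.4 and (3.1) now give
$$\|Nf\|_p\lesssim\|M_\varphi f\|_p,\qquad(f*\Phi)^{[J]}\lesssim Nf\quad(\Phi\in\mathcal B_J).\tag{3.3}$$
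Both assertions follow. **Q.E.D.**

Averaging (3.3) over $xR_J$ gives $\|f*\Phi\|_\infty\lesssim|R_J|^{-1/p}\|f\|_{H^p_F}$. Thus elements of $H^p_F$ decay. The space also embeds continuously in $\mathcal S'$, and hence is complete.

**Lemma 3.2:** *If $f$ decays and $\Phi\in\mathcal S(G)$, then $f*\Phi=\sum_Mf*\eta_M*\tilde\eta_M*\Phi$, with absolute convergence.*

**Proof:** Absolute convergence follows from Corollary 2.3(i), (iii) and (2.3). By the Fourier transform, $\varphi^k=\sum_{j\ge0}\eta^k_j*\tilde\eta^k_j$ is a Schwartz function on $H_k$ with integral $1$, and
$$\sum_{a\le j<b}\eta^k_j*\tilde\eta^k_j=\varphi^k_a-\varphi^k_b.$$
Sum first in $m_n$. As $a\to-\infty$, the factor $\varphi^n_a$ acts as the identity on $\mathcal S$ in the limit. The term with $\varphi^n_b$ tends to $0$ as $b\to\infty$, by decay and (2.3). Repeat with $m_{n-1},\dots,m_1$. **Q.E.D.**

For decaying $f$ put
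$$P_J=(f*\eta_J)^{[J]},\qquad \tilde P_J=\sum_M2^{-|J-M|/4}P_M.$$
For $0\le\kappa\le1/16$ define
$$\|a\|_{p,\kappa}=\Big\|\Big(\sum_J2^{-2\kappa|J|}|a_J|^2\Big)^{1/2}\Big\|_p.$$
Convolution in $J$ with $2^{-|J|/8}$ is bounded in this quasi-norm. All constants below are independent of $\kappa$.

**Lemma 3.3:** *Let $f$ decay, let $\Phi\in\mathcal B_L$, and let $(\theta_L)$ be cancellative. Then*
$$\|\tilde P\|_{p,\kappa}\lesssim\|P\|_{p,\kappa}\lesssim\|(f*\eta_J)\|_{p,\kappa},\tag{3.4}$$
$$(f*\theta_L)^{[L]}\lesssim\|\theta_L\|_1^{1/4}\tilde P_L,\tag{3.5}$$
$$|f*\Phi*\eta_J|\lesssim\tilde P_J,\qquad|f*\theta_L*\eta_J|\lesssim2^{-|L-J|/2}\tilde P_J.\tag{3.6}$$

**Proof:** By Lemma 3.2 and Corollary 2.3(iv), Lemma 3.1 applies to $u_J=f*\eta_J$. Lemma 2.1 on $L^2(\ell^{2/r})$ then gives (3.4).

For the other estimates, expand by Lemma 3.2 and apply (3.1) to each term $(f*\eta_M)*\Theta$. We use
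$$\int(1+\rho_V)^\lambda|\Theta|\le\|\Theta\|_1^{1/2}\Big(\int(1+\rho_V)^{2\lambda}|\Theta|\Big)^{1/2}.$$

For (3.5), take $\Theta=\tilde\eta_M*\theta_L$ and $V=M\vee L$. Then $\|\Theta\|_1\lesssim2^{-|V-L|/2}\|\theta_L\|_1^{1/2}$, and the last integral is $O(2^{-A|V-M|})$. Use $|L-M|\le|V-L|+|V-M|$.

For (3.6), take $\Theta=\tilde\eta_M*\Phi*\eta_J$ and $V=M\vee L\vee J$. Corollary 2.3(iv) gives the first bound. If $\Phi=\theta_L$, then also $\|\Theta\|_1\lesssim2^{-|(M-L)^+|}$. The second bound follows because
$$|L-J|\le|(M-L)^+|+|V-M|+|V-J|.$$
**Q.E.D.**

The next proof truncates the identity in the manner of Coifman, as in [HL], and absorbs the remainder.

**Proposition 3.4:** *Let $\varphi$ be an approximate identity whose mixed differences*
$$\theta_L=\sum_{\epsilon\in\{0,1\}^n}(-1)^{\epsilon_1+\dots+\epsilon_n}\varphi_{L+\epsilon}$$
*are cancellative. Then, for $f\in H^p_F$,*
$$\|g_F(f)\|_p\lesssim\Big\|\Big(\sum_L|f*\theta_L|^2\Big)^{1/2}\Big\|_p.$$

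**Proof:** Put $v_L=f*\theta_L$. By telescoping and decay, $f*\eta_J=\sum_Lv_L*\eta_J$. By (3.6), the terms with $|L-J|>m$ contribute $O(2^{-m/4}\tilde P_J)$. For $|L-J|\le m$ and $t>0$, (2.4), (3.5) and Young's inequality give
$$|v_L*\eta_J|\le C_m(v_L^{[L]})^{1-r}\mathcal M(|v_L|^r)\le t\tilde P_L+C_{m,t}\,\mathcal M(|v_L|^r)^{1/r}.$$
Hence, by (3.4) and Lemma 2.1,
$$\|P\|_{p,\kappa}\le C_{m,t}\|v\|_{p,0}+(C2^{-m/4}+C_mt)\|P\|_{p,\kappa}.$$
For $\kappa>0$ the left side is finite, since $P_J\lesssim Nf$. Choose $m$ large and then $t$ small, absorb the last term, and let $\kappa\to0$. **Q.E.D.**

## 4. Lifting to a martingale: Proof of Theorem 1.4

Order the *positions* $\pi=(l,k)\in\mathbb Z\times\{1,\dots,n\}$ lexicographically. Fix probability densities $\mu^k\in C_c^\infty(H_k)$. Let $\Omega$ be the probability space of sequences $\omega=(\omega_\pi)$ of independent variables, with $\omega_{(l,k)}$ taking values in the support of its law $\mu^k_l$.

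All products over positions are taken in increasing order. By (2.1), the product
$$W_\pi(\omega)=\prod_{\pi'<\pi}\omega_{\pi'}$$
converges, and $\rho_{l\mathbf 1}(W_{(l,k)})\lesssim1$.

Let $X=G\times\Omega$ with the product measure $\mathfrak m$. A function on $G$ is regarded as a function of the first coordinate of $(z,\omega)\in X$. Define
$$E^k_jH(z,\omega)=\int H\big(zW(\omega)W(\omega')^{-1},\omega'\big)\,d\omega'.$$
Here $\omega'$ is obtained from $\omega$ by resampling the variables $\omega_{(l,k)}$ with $l<j$, and $W=W_{(T,1)}$ for any $T\ge j$. The choice of $T$ does not matter, because the later factors cancel.

The substitution $x=zW(\omega)$ preserves $\mathfrak m$. In the variables $(x,\omega)$, the operator $E^k_j$ simply integrates out $\omega_{(l,k)}$, $l<j$. Thus the $E^k_j$ are commuting conditional expectations, with $E^k_jE^k_{j'}=E^k_{j\vee j'}$. Put
$$d^k_j=E^k_j-E^k_{j+1},\qquad E_J=\prod_kE^k_{j_k},\qquad d_J=\prod_kd^k_{j_k}.$$
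The $d_J$ are mutually orthogonal projections on $L^2(X)$. By Doob's inequality applied $n$ times,
$$\big\|\sup_J|E_JH|\big\|_2\le2^n\|H\|_2.\tag{4.1}$$

**Lemma 4.1:** *There are approximate identities $\varphi^\omega$, with bounds uniform in $\omega$, such that for bounded functions and $L^2$ functions $f$ on $G$,*
$$E_Jf(z,\omega)=f*\varphi^\omega_J(z).$$
*Each $\varphi^\omega_J$ is a probability density supported in $\{\rho_J\le C_0\}$. The mixed differences $\theta^\omega_J$ are cancellative, uniformly in $\omega$.*

**Proof:** Put $h_\pi=W_\pi(\omega)\,\omega'_\pi\omega_\pi^{-1}\,W_\pi(\omega)^{-1}$. If $\pi$ is the last resampled position, then
$$W(\omega')W(\omega)^{-1}=W_\pi(\omega')W_\pi(\omega)^{-1}h_\pi.$$
By iteration, $W(\omega')W(\omega)^{-1}$ is the ordered product of the $h_\pi$ over the resampled positions.

For fixed $\omega$, the $h_\pi$ are independent. Since $H_k$ is normal, $h_{(l,k)}\in H_k$. After dilation by $2^{-l}$, its law $\nu_{(l,k)}$ is obtained from $\mu^k$ by a translation and a conjugation, both by elements of a fixed compact set. These dilated laws are therefore bounded in $C_c^\infty(H_k)$.

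The formula for $E_Jf$ holds with $\varphi^\omega_J$ equal to the ordered convolution of all $\nu_{(l,k)}$ with $l<j_k$. For $l\le j_k$ we have $\rho_J(h_{(l,k)})\lesssim2^{l-j_k}$. So every subproduct of these factors is supported in $\{\rho_J\le C_0\}$. Single out the $n$ factors $\nu_{(j_k-1,k)}$ and group the others. Lemma 2.2 gives $\varphi^\omega_J\in\mathcal B_J$.

The difference $\theta^\omega_J$ is the same convolution with the $n$ factors $\delta-\nu_{(j_k,k)}$ inserted at their positions. It is cancellative by (2.6), (2.2) and Lemma 2.2. **Q.E.D.**

The next lemma is a martingale form of Merryfield's inequality [Me]. Let $\Lambda=\{|J|\le T\}$. For $B\subset\{1,\dots,n\}$, let $\Lambda_B$ consist of those $J\in\Lambda$ with $j_k=-T$ for all $k\notin B$. Put
$$d^B_J=\prod_{k\in B}d^k_{j_k}\prod_{k\notin B}E^k_{-T}.$$

**Lemma 4.2:** *For $F\in L^2(X)$ and real $w\in L^\infty(X)$,*
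$$\sum_{J\in\Lambda}\|(E_{J+\mathbf 1}w)\,d_JF\|_2^2\lesssim\sum_B\sum_{J\in\Lambda_B}\sum_{\epsilon\in\{0,1\}^B}\|(E_{J+\epsilon}F)\,d^B_Jw\|_2^2,$$
*where $\epsilon$ is extended by zero outside $B$.*

**Proof:** Let first $n=1$, and write $F_j=E_jF$, $w_j=E_jw$. Set
$$a=w_{j+1}d_jF,\qquad b=F_jd_jw,\qquad c=F_{j+1}d_jw.$$
Then $F_jw_j-F_{j+1}w_{j+1}=a+b$. Since $d_jF$ and $d_jw$ have conditional mean zero, $\langle F_{j+1}w_{j+1},a+b\rangle=\langle c,a\rangle$. Hence
$$\|F_jw_j\|_2^2-\|F_{j+1}w_{j+1}\|_2^2=\|a+b\|_2^2+2\operatorname{Re}\langle c,a\rangle\ge\tfrac14\|a\|_2^2-\|b\|_2^2-4\|c\|_2^2.$$
Summing over $|j|\le T$ proves this case.

For general $n$, apply it successively for $k=1,\dots,n$. At each step the operators with other indices are absorbed into $F$ and $w$, which is allowed because they commute. **Q.E.D.**

**Proof of Theorem 1.4:** Let $C_1=2^DC_0$.

*Step 1. The maximal function controls the square function.* Let first $f\in L^2\cap H^p_F$, and put
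$$f^*(z)=\sup_{J,\omega}\ \sup_{\rho_J(y)\le C_1}|f*\varphi^\omega_J(zy)|.$$
Then $|f|\le f^*$ almost everywhere, and $\|f^*\|_p\lesssim\|f\|_{H^p_F}$ by (3.3).

For $t>0$ let $O=\{f^*>t\}$. Apply Lemma 4.2 with $F=f$ and $w=1-\chi_O$. As $T\to\infty$, the term $B=\emptyset$ tends to $\int_{O^c}|f|^2$.

Let $B\ne\emptyset$. If $d^B_Jw(z,\omega)\ne0$, then $w*\varphi^\omega_{J+\epsilon'}(z)\ne0$ for some $\epsilon'\in\{0,1\}^B$. So $zy^{-1}\notin O$ for some $y$ with $\rho_{J+\epsilon'}(y)\le C_0$. This forces $|E_{J+\epsilon}f(z,\omega)|\le t$ for every $\epsilon\in\{0,1\}^B$. Also, by orthogonality,
$$\sum_{J\in\Lambda_B}\|d^B_Jw\|_2^2=\sum_{J\in\Lambda_B}\|d^B_J\chi_O\|_2^2\le|O|.$$
Therefore
$$\sum_J\|(E_{J+\mathbf 1}w)\,d_Jf\|_2^2\lesssim t^2|O|+\int_{O^c}(f^*)^2.$$

The set $\tilde O=\{\sup_JE_J\chi_O>1/2\}\subset X$ has measure $\lesssim|O|$ by (4.1). Outside it, $E_{J+\mathbf 1}w\ge1/2$ for all $J$. So $S=(\sum_J|d_Jf|^2)^{1/2}$ satisfies
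$$\mathfrak m\{S>t\}\lesssim|\{f^*>t\}|+t^{-2}\int_{\{f^*\le t\}}(f^*)^2.$$
Integrating against $t^{p-1}dt$ gives $\|S\|_{L^p(X)}\lesssim\|f\|_{H^p_F}$. Hence, for some $\omega$,
$$\Big\|\Big(\sum_J|f*\theta^\omega_J|^2\Big)^{1/2}\Big\|_p\lesssim\|f\|_{H^p_F}.$$
Proposition 3.4 yields $\|g_F(f)\|_p\lesssim\|f\|_{H^p_F}$.

For general $f\in H^p_F$, put $f^s=f*\varphi_{s\mathbf 1}$. This function lies in $L^p\cap L^\infty\subset L^2$. By Corollary 2.3(i) and (3.3), $\|f^s\|_{H^p_F}\lesssim\|f\|_{H^p_F}$. Let $s\to-\infty$ and use Fatou's lemma.

*Step 2. The square function controls the maximal function.* Let $f$ decay, with $g_F(f)\in L^p$. Define $E_Jf=f*\varphi^\omega_J$ and $d_Jf=f*\theta^\omega_J$. These are bounded functions on $X$. They obey the martingale relations, as one sees by bounded convergence from $f^s$. By decay and telescoping, $E_If=\sum_{J\ge I}d_Jf$, summed over increasing boxes.

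Put
$$U_J(z)=\sup_\omega\sup_{\rho_J(y)\le C_1}|f*\theta^\omega_J(zy)|,\qquad U=\Big(\sum_JU_J^2\Big)^{1/2}.$$
By (3.4) and (3.5), $\|U\|_p\lesssim\|g_F(f)\|_p$. By the support statement of Lemma 4.1, $E_{J+\mathbf 1}|d_Jf|^2\le U_J^2$.

Now let $O=\{U>t\}$, and let $\chi_J$ be the indicator of $\{E_{J+\mathbf 1}\chi_O\le1/2\}$. Then $\chi_Jd_Jf$ lies in the range of $d_J$, and
$$\|\chi_Jd_Jf\|_2^2\le2\int|d_Jf|^2\,E_{J+\mathbf 1}\chi_{O^c}\,d\mathfrak m\le2\int_{O^c}U_J^2.$$
So $H=\sum_J\chi_Jd_Jf$ satisfies $\|H\|_2^2\le2\int_{O^c}U^2$. Outside the corresponding set $\tilde O$ all $\chi_J$ equal $1$, so there $E_If=E_IH$ for every $I$. By (4.1),
$$\mathfrak m\Big\{\sup_I|E_If|>t\Big\}\lesssim|\{U>t\}|+t^{-2}\int_{\{U\le t\}}U^2.$$
Integrating in $t$, we find $\omega$ with $\|M_{\varphi^\omega}f\|_p\lesssim\|U\|_p$. Theorem 1.3 gives $\|f\|_{H^p_F}\lesssim\|g_F(f)\|_p$.

*Step 3. Density.* Let $f\in H^p_F$. By (3.6), $|(f-f^s)*\eta_J|\lesssim\tilde P_J$ uniformly in $s$, and the left side tends to $0$ as $s\to-\infty$. Dominated convergence and Step 2 show that $f^s\to f$ in $H^p_F$. **Q.E.D.**

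## 5. Boundedness of flag singular integrals: Proofs of Theorem 1.6 and Corollary 1.7

**Proof of Theorem 1.6:** Let $f\in H^p_F$ and let $\Lambda\subset\mathbb Z^n$ be finite. The function $f_\Lambda=\sum_{L\in\Lambda}f*K_L$ decays, by Corollary 2.3(i). By (3.6),
$$|f_\Lambda*\eta_J|\lesssim\tilde P_J\sum_{L\in\Lambda}2^{-|L-J|/2}.$$
Theorem 1.4 and (3.4) give $\|f_\Lambda\|_{H^p_F}\lesssim\|f\|_{H^p_F}$. By dominated convergence, the same estimate shows that $\sum_Lf*K_L$ is unconditionally Cauchy in $H^p_F$. Thus $T$ is bounded on $H^p_F$.

If also $f\in L^2$, then $Tf\in L^2$, so $|Tf|\le M_\varphi Tf$ almost everywhere. This gives the $L^p$ bound.

It remains to decompose a flag kernel $K$. Choose $\chi_k\in C_c^\infty(\mathfrak h_k^*\setminus\{0\})$ with $\sum_j\chi_k(2^j\cdot\xi)=1$, and regard it as a function of $(\xi_k,\dots,\xi_n)$. Define
$$\widehat{K_L}(\xi)=\widehat K(\xi)\prod_k\chi_k(2^{l_k}\cdot\xi).$$
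Then $K=\sum_LK_L$ in $\mathcal S'$. On the support of $\widehat{K_L}$ we have $|\xi_k|+\dots+|\xi_n|\approx2^{-l_k}$. So $K_L=0$ unless $l_k\le l_{k+1}+C$ for all $k<n$.

For such $L$, the $L$-coordinates are uniformly equivalent to those obtained by dilating each $\mathfrak v_k$ by $2^{l_k}$. In the dual coordinates, (1.1) shows that the $\widehat{K_L}$ are bounded in $C_c^\infty$. Hence $K_L\in\mathcal B_L$.

For each $k$, write $\chi_k(\xi)=\sum_{e\in\mathcal E_k}\langle\xi,e\rangle c_e(\xi)$ with $c_e\in C_c^\infty(\mathfrak h_k^*\setminus\{0\})$. The same argument gives
$$K_L=\sum_{Z\in2^{l_k}\cdot\mathcal E_k}\partial_Z\Phi_Z,\qquad\Phi_Z\in\mathcal B_L.$$
By Lemma 2.2 and (2.2), $(K_L)$ is cancellative. **Q.E.D.**

**Proof of Corollary 1.7:** The kernels $K^1*\dots*K^n$ are sums of uniformly cancellative families. So Theorem 1.6 bounds the supremum by $C\|f\|_{H^p_F}$. Conversely, Khintchine's inequality in each of the $n$ families of signs bounds $\|g_F(f)\|_p$ by a multiple of the supremum. Apply Theorem 1.4. **Q.E.D.**

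## 6. Singular integrals which characterize $H^1_F$: Proof of Theorem 1.8

In this section $p=1$ and the subgroups form a flag.

We first record a commutator estimate. Let $\Phi\in\mathcal B_J$, where $j_n=\max_kj_k=a$. Let $\psi$ have mean zero and range over a bounded subset of $\mathcal S(H_n)$. Then
$$\|\Phi*\psi_j-\psi_j*\Phi\|_1\lesssim2^{-|j-a|}.\tag{6.1}$$
For $j<a$, each term has this bound by Lemma 2.2. For $j\ge a$, conjugation by $y$ changes $\psi_j$ by $O(\rho_{j\mathbf 1}(y))$ in $L^1(H_n)$. Since $\rho_{j\mathbf 1}\le2^{a-j}\rho_J$, integration against $|\Phi(y)|$ gives (6.1).

Next we need the case $n=1$. It goes back to Uchiyama [U] on Euclidean space and to Christ and Geller [CG] on groups, where Riesz transforms serve in the stratified case. We include a direct proof for all homogeneous groups. It uses convexity in the spirit of Janson [Ja].

**Lemma 6.1:** *On every homogeneous group $H$ there is a finite set $\mathcal K\ni\delta$ of Calderón–Zygmund kernels such that*
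$$\|f\|_{H^1(H)}\lesssim\sum_{K\in\mathcal K}\|f*K\|_1\qquad(f\in L^2(H)).\tag{6.2}$$

**Proof:** We use the preceding sections with $n=1$ and $G=H$. Our kernels will be real, so we may take $f$ real. Assume first that $f\in H^1$.

Let $X_0=\delta$, and let $X_1,\dots,X_N$ be a basis of the Lie algebra, viewed as the distributions $\frac d{ds}\delta_{sX_l}|_{s=0}$. Fix real $\alpha,\beta\in\mathcal S_0$, a small $\tau>0$ and a large integer $m$.

*An algebraic step.* For each unit vector $\nu\in\mathbb R^{N+1}$ there are real mean-zero functions $\zeta^0,\dots,\zeta^N$ and $e$ with
$$\sum_l\nu_l\zeta^l=0,\qquad\sum_lX_l*\zeta^l=\beta+\tau e.\tag{6.3}$$
The $\zeta^l$ are bounded in $\mathcal S$ in terms of $\tau$, and $e$ is bounded in $\mathcal S$ independently of $\tau$.

To see this, write $\beta=\sum_{l\ge1}X_l*\beta^l$ with $\beta^l\in\mathcal S_0$. This is possible because each Euclidean derivative is a sum of right-invariant derivatives of polynomial multiples. If $|\nu_l|<\tau$ for all $l\ge1$, take $\zeta^l=\beta^l$ for $l\ge 1$ and $\zeta^0=-\nu_0^{-1}\sum_{l\ge1}\nu_l\beta^l$.

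Otherwise choose $l\ge1$ with $|\nu_l|\ge\tau$, and put
$$t=\nu_0/\nu_l,\qquad\gamma=\nu_l^{-1}\int_0^\infty \exp(-s)\,\delta_{stX_l}*\beta\,ds.$$
Then $\nu_l(\delta-tX_l)*\gamma=\beta$. Take $\zeta^0=\nu_l\gamma$ and $\zeta^l=-\nu_0\gamma$, with the other functions zero.

*A convexity step.* For each residue $c$ modulo $2m$, put
$$K^{c,l}=\sum_{j\equiv c}(\alpha*X_l)_j,\qquad F=(f*K^{c,l})_{0\le l\le N}.$$
Let $\mu$ be a smooth probability density, supported in $\{\rho_0\le2\}$ and bounded below on $R_0$. Set $\bar\mu=\dots*\mu_{-3m}*\mu_{-m}$. For $j\equiv c$ let $F_j=F*\bar\mu_j$, so that $F_{j+2m}=F_j*\mu_{j+m}$.

Choose measurably a unit vector $\nu=\nu_j(x)$ with $\nu\cdot F_{j+2m}(x)=|F_{j+2m}(x)|$. Let $\pi_\nu$ be the projection onto $\nu^\perp$, and define
$$A_j(x)^2=\int|\pi_\nu F_j(xy^{-1})|^2\mu_{j+m}(y)\,dy,\qquad F^*(x)=\sup_j\sup_{\rho_{j+m}(y)\le2}|F_j(xy)|.$$
Since $|\pi_\nu v|^2\le2|v|(|v|-\nu\cdot v)$ for every vector $v$,
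$$A_j^2\le2F^*\big(|F_j|*\mu_{j+m}-|F_{j+2m}|\big).$$
The integrals of the brackets telescope, with sum at most $\|F\|_1$. Also $\|F^*\|_1\le C_m\|f\|_{H^1}$, by (3.3) and Theorem 1.6. By Cauchy–Schwarz,
$$\Big\|\Big(\sum_{j\equiv c}A_j^2\Big)^{1/2}\Big\|_1\le C_m\|f\|_{H^1}^{1/2}\|F\|_1^{1/2}.\tag{6.4}$$

*Recovering $f$.* Fix $x$ and $j\equiv c$, and take $\zeta$ from (6.3) with $\nu=\nu_j(x)$. Cut each $\zeta^l$ off smoothly to $R_m$, and restore mean zero with a fixed bump. The resulting $\hat\zeta^l$ still satisfy $\sum_l\nu_l\hat\zeta^l=0$. Hence
$$\Big|\sum_lf*K^{c,l}*(\bar\mu*\hat\zeta^l)_j(x)\Big|\le C_{m,\tau}A_j(x).$$
Moreover, $\bar\mu*\hat\zeta^l-\zeta^l$ has mean zero and is $O_\tau(2^{-m})$ in $\mathcal S$.

For bounded mean-zero $\psi,\psi'\in\mathcal S$, the function $\psi_i*\psi'_j$ has mean zero and lies in $2^{-|i-j|}\mathcal B_{i\vee j}$. So (3.5) gives
$$|f*\psi_i*\psi'_j|\lesssim2^{-|i-j|/2}\tilde P_j.$$
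We may therefore replace $\bar\mu*\hat\zeta^l$ by $\zeta^l$, and drop the terms of $K^{c,l}$ with index other than $j$, at a cost $C_\tau2^{-m}\tilde P_j(x)$. By (6.3),
$$|f*\alpha_j*\beta_j|\le C_{m,\tau}A_j+(C\tau+C_\tau2^{-m})\tilde P_j.\tag{6.5}$$

Apply this with $\alpha$ and $\beta$ the real and imaginary parts of $\eta$ and $\tilde\eta$ respectively. Let $\mathcal K$ consist of $\delta$ and all the resulting $K^{c,l}$. The functions $\eta_j*\tilde\eta_j$ are the differences of the approximate identity in the proof of Lemma 3.2. So Theorem 1.4, Proposition 3.4, (6.4) and (6.5) give
$$\|f\|_{H^1}\le C_{m,\tau}\|f\|_{H^1}^{1/2}\Big(\sum_{K\in\mathcal K}\|f*K\|_1\Big)^{1/2}+(C\tau+C_\tau2^{-m})\|f\|_{H^1}.$$
Choosing $\tau$ and then $m$ proves (6.2) for $f\in H^1$.

Now assume only that the right side of (6.2) is finite, so that $f\in L^1$. Let $\sigma=\varphi_a-\varphi_b$, where $\varphi\in C_c^\infty$ has integral $1$. Then $\sigma$ is a multiple of an atom [FoS], so $f*\sigma\in H^1$ by left invariance. By (6.1),
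$$\|f*\sigma*K\|_1\lesssim\|f*K\|_1+\|f\|_1$$
uniformly in $a$ and $b$. Let $a\to-\infty$ and $b\to\infty$, and use Fatou's lemma. **Q.E.D.**

**Proof of Theorem 1.8:** Let each $\mathcal K_k$ satisfy (6.2) on $H_k$. The sum in the theorem is at most $C\|f\|_{H^1_F}$, by Corollary 2.3(ii) and Theorem 1.6.

For the converse, let $\|\cdot\|'$ be the $H^1_F$ norm for the shorter flag $H_1\supset\dots\supset H_{n-1}$. By induction on $n$, it suffices to prove
$$\|f\|_{H^1_F}\lesssim\Sigma:=\sum_{K\in\mathcal K_n}\|f*K\|'.\tag{6.6}$$
Assume $\Sigma<\infty$. Then $f\in L^1$, and $\|P_J\|_1\lesssim\|f\|_1$ for every $J$. So $\|P\|_{1,\kappa}<\infty$ for $\kappa>0$.

Write $J=(J',j)$. We randomize in $J'$, as in [CFLY]. Apply (6.2) and Theorem 1.4 on the cosets of $H_n$ to finite sums $\sum_{J'}\pm2^{-\kappa|J'|}f*\eta_{J'}$, and average over the signs. With (3.4), this gives
$$\|P\|_{1,\kappa}\lesssim\sum_{K\in\mathcal K_n}\Big\|\Big(\sum_{J'}2^{-2\kappa|J'|}|f*\eta_{J'}*K|^2\Big)^{1/2}\Big\|_1.\tag{6.7}$$

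For $K=\sum_j(\psi^j)_j$, write
$$\eta_{J'}*K=K*\eta_{J'}+\sum_jC_J,\qquad C_J=\eta_{J'}*(\psi^j)_j-(\psi^j)_j*\eta_{J'}.$$
The terms $K*\eta_{J'}$ contribute $O(\Sigma)$ to (6.7).

Put $s(J)=j-\max_{k<n}j_k$. By nesting, $\mathcal B_{J'}=\mathcal B_J$ when $s(J)=0$. So (6.1) gives $\|C_J\|_1\lesssim2^{-|s(J)|}$. The family $(C_J)$ is cancellative, by Corollary 2.3(ii). Since $|s(M)|\le|s(J)|+2|M-J|$, estimate (3.5) yields
$$|f*C_J|\lesssim2^{-|s(J)|/8}\sum_M2^{-|M-J|/8}\,2^{-|s(M)|/16}P_M.$$
Also $|J|\le|J'|+|s(J)|$. Hence, for any integer $m\ge1$, the commutators contribute to (6.7) at most
$$C\big\|(2^{-|s(M)|/16}P_M)\big\|_{1,\kappa}\le C2^{-m/16}\|P\|_{1,\kappa}+C\sum_{|i|\le m}\Big\|\Big(\sum_{s(M)=i}P_M^2\Big)^{1/2}\Big\|_1.$$

For fixed $i$, consider the functions $\eta_M$ with $s(M)=i$, indexed by $M'$. By Lemma 2.2 they form a cancellative family for the shorter flag, and $\rho_M\approx\rho_{M'}$, with constants depending on $i$. So (3.4) and (3.5) for that flag bound the last sum by $C_m\|f\|'\le C_m\Sigma$.

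Take $m$ large, absorb the first term, and let $\kappa\to0$. Theorem 1.4 gives (6.6). **Q.E.D.**
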